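\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{notations}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\gen}{\mathscr{L}_K}
\newcommand{\lgen}{\widetilde{\mathscr{L}}}
\newcommand{\pgen}{\mathscr{L}^{\perp}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\tm}{\mathfrak{t}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
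\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Resilience and Resonances:\\ What is the spectrum of a large multi-species population?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-species birth-and-death processes which, after rescaling by a large parameter $K$, follow a differential equation. We determine the limit of the spectrum of their generator, with algebraic multiplicities, in any dimension and without reversibility. The dynamical requirement is that the chain recurrent set be hyperbolic. It may contain equilibria, cycles and chaotic sets, including on the boundary, where some species are absent. Each recurrent piece contributes its own resonances. In the interior these are the Pollicott--Ruelle resonances of the flow, and on the boundary they also involve a branching process. When there is a single stable equilibrium, the rate of convergence to the quasi-stationary distribution tends to the smaller of two numbers: the engineering resilience, and the decay rate of a branching process conditioned on extinction. For several species, this rate was only known to be at least of order $1/\log K$. In contrast with the case of one species, its limit is not determined by the differential equation.
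\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context and setting}

How fast does a community of interacting species forget a disturbance? If the community is modelled by a differential equation, the classical answer is the \emph{engineering resilience}, the rate at which small perturbations of a stable equilibrium die out. If individuals are counted one by one, the model is a Markov process, whose relaxation rates and oscillation frequencies are given by the eigenvalues of its generator. In this paper we find what these eigenvalues become when the population is large, and how they are related to the resilience.

There are $d$ species, and the state $N^K(t)\in\Z_+^d$ lists their sizes. The process $N^K$ has generator
\[
\gen f(n)=K\sum_{j=1}^d B_j\Big(\frac nK\Big)\big(f(n+e_j)-f(n)\big)+K\sum_{j=1}^d D_j\Big(\frac nK\Big)\big(f(n-e_j)-f(n)\big),
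\]
where $K$ is a positive integer and $(e_j)$ is the canonical basis. Over bounded times, $N^K/K$ follows the flow $\varphi_t$ of the vector field $X=B-D$. We regard $\gen$ as an operator on $\ell^\infty(\Z_+^d)$, with domain $\{f\in\ell^\infty:\gen f\in\ell^\infty\}$. Eigenvalues are always counted with algebraic multiplicity.

Chazottes, Collet, Mart\'inez and M\'el\'eard \cite{ccmm} treat the situation where the origin is absorbing and all other orbits converge to an interior equilibrium $x^*$. The resilience is then
\[
\rho^*=-\max\{\re z: z\in\Sp(M^*)\},\qquad M^*=DX(x^*).
\]
They prove that $M^*$ governs the covariance of the process under its quasi-stationary distribution (qsd), and that $\rho^*$ can be estimated from one trajectory. Whether $\rho^*$ is the relaxation rate of the process is another matter, because for this question time goes to infinity before $K$ does.

For $d\ge2$, the best estimate we know of is that the spectral gap is at least $c/\log K$ \cite[Theorems 3.1 and 3.4]{ccm19}. For $d=1$, Chazottes, Collet and M\'el\'eard \cite{ccm23} found the limit of every eigenvalue, and showed that the gap tends to $\min\{X'(0),-X'(x^*)\}$. Zhou \cite{zhou} recently obtained the limit of the gap for one species with an Allee effect. Both proofs use that a one-dimensional birth-and-death generator is self-adjoint. With several species this is generally false, and approximate eigenvectors no longer locate the spectrum. Besides, the flow can now oscillate or be chaotic.

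A related question has been studied for diffusions on closed manifolds. Dyatlov and Zworski \cite{dz} proved that if a small Laplacian is added to an Anosov vector field, the eigenvalues converge to the Pollicott--Ruelle resonances. Results of this type are due to Drouot \cite{drouot} for kinetic Brownian motion, and to Dang and Rivi\`ere \cite{dr} for gradient flows. Gaspard \cite{gaspard} had derived a formal weak-noise trace formula. These theorems do not apply here: the process lives on a lattice, the noise degenerates on the boundary, and the flow is in general neither Anosov nor gradient.

\subsection{Main results}

Our assumptions are listed in Section \ref{hypo}. They say that the process comes down from infinity, and that the chain recurrent set $\rec$ of the flow consists of finitely many hyperbolic \emph{pieces}. On a piece $\Lambda$, the species of some set $I$ are present and those of the complementary set $J$ are absent. Either set may be empty. The piece lies in the face $\{x_j=0,\ j\in J\}$, which is invariant near $\Lambda$.

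A few individuals of the absent species evolve like a branching process. For $j,j'\in J$, set
\[
b_{jj'}=\partial_{x_j}B_{j'},\qquad d_j=\partial_{x_j}D_j .
\]
Given $x$ in the face and close to $\Lambda$, consider the process on $\Z_+^J$ in which, at time $s$, each individual of type $j$ gives birth to one of type $j'$ at rate $b_{jj'}(\varphi_s x)$, and dies at rate $d_j(\varphi_s x)$. Let $\pi^x_t(k,l)$ be its transition probabilities between times $0$ and $t$, and let
\[
w(t,x)=\sum_{k\in\Z_+^J}\pi_t^x(k,k).
\]
Thus $w=1$ when $J$ is empty.

We attach to $\Lambda$ a positive measure $\tm_\Lambda$ on $(0,\infty)$. If $\Lambda$ is an equilibrium $x_*$ and $M$ is the $I\times I$ block of $DX(x_*)$, we set
\[
\tm_\Lambda=\frac{w(t,x_*)}{|\det(1-\e^{tM})|}\dd t ,
\]
an empty determinant being $1$. Otherwise we set
\[
\tm_\Lambda=\sum_{\gamma}\frac{T_\gamma^\sharp\, w(T_\gamma,x_\gamma)}{|\det(1-P_\gamma)|}\,\delta_{T_\gamma}.
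\]
The sum runs over the closed orbits $\gamma$ in $\Lambda$, repetitions included. Here $T_\gamma$ is the period, $T^\sharp_\gamma$ the primitive period, $P_\gamma$ the linearized Poincar\'e map within the face, and $x_\gamma$ a point of $\gamma$. The choice of $x_\gamma$ is immaterial by cyclicity of the trace.

The main result of the paper is the following.

\begin{theorem}\label{main}
Assume \ref{H1}--\ref{H5}.
\begin{enumerate}[(i)]
\item For each piece $\Lambda$, the integral
\[
F_\Lambda(\lambda)=\int_{[1,\infty)}\e^{-\lambda t}\dd\tm_\Lambda(t)
\]
converges for $\re\lambda$ large and extends meromorphically to $\CC$. Its poles are simple and its residues are positive integers. We denote by $\Res(\Lambda)$ the list of the poles, each repeated according to its residue.
\item As $K\to\infty$, the eigenvalues of $\gen$ converge to the superposition $\Res$ of the lists $\Res(\Lambda)$. That is, let $\Omega\subset\CC$ be a bounded open set whose boundary avoids $\Res$. Then, for $K$ large, $\Omega$ contains as many eigenvalues of $\gen$ as elements of $\Res$.
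\item If $\rec$ is finite then, for every $a>0$, the eigenvalues with real part at least $-a$ stay in a bounded set as $K\to\infty$.
\end{enumerate}
\end{theorem}

For an interior piece without equilibria, statement (i) is known from the work of Dyatlov and Guillarmou \cite[Theorem 4]{dg}, which identifies $\Res(\Lambda)$ with the Pollicott--Ruelle resonances of $f\mapsto f\circ\varphi_t$ near $\Lambda$. Our proof does not use their theorem. Statement (ii) says that demographic noise preserves all these resonances, and that the only other limit points come from the equilibria and from the boundary. The orbits that connect the pieces play no role. When $\rec$ is infinite, we make no claim about eigenvalues whose imaginary part diverges with $K$.

The limit is explicit for equilibria and for stable cycles. At an equilibrium $x_*$, let $q_j$ be the extinction probability of the above branching process started from one individual of type $j$. Define the $J\times J$ matrix $M^0(x_*)$ by
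\begin{equation}\label{M0}
M^0_{jj'}=q_j\,b_{jj'}-\delta_{jj'}\Big(d_j+\sum_{i\in J}b_{ji}(1-q_i)\Big).
\end{equation}
When all $q_j$ are positive, it is similar to the infinitesimal mean matrix of the branching process conditioned on extinction.

\begin{proposition}\label{explicit}
\begin{enumerate}[(i)]
\item Let $x_*$ be an equilibrium. The eigenvalues of $M^0(x_*)$ have negative real parts. If $\mu_1,\dots,\mu_d$ are the eigenvalues of $M$ and of $M^0(x_*)$ taken together, then
\[
\Res(\{x_*\})=\Big(\sum_{\re\mu_i<0}k_i\mu_i-\sum_{\re\mu_i>0}(k_i+1)\mu_i\Big)_{k\in\Z_+^d}.
\]
\item Let $\Lambda$ be an attracting cycle in the interior, with period $T$ and Floquet multipliers $\e^{T\mu_1},\dots,\e^{T\mu_{d-1}}$. Then
\[
\Res(\Lambda)=\Big(\frac{2\pi\ii m}{T}+\sum_i k_i\mu_i\Big)_{m\in\Z,\ k\in\Z_+^{d-1}}.
\]
\end{enumerate}
\end{proposition}

If each species only gives birth to itself, $M^0$ is diagonal with entries $-|b_{jj}-d_j|$, so the absent species enter through the moduli of their invasion rates. For $d=1$ and smooth rates we recover the limits of \cite{ccm23} and \cite{zhou}, and in the second case we get all the higher eigenvalues as well.

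\subsection{Resilience and relaxation to the qsd}

We return to the situation of \cite{ccmm}. Let $T_0$ be the extinction time, and let
\[
\rho^0=-\max\{\re z:z\in\Sp(M^0(0))\}>0 .
\]

\begin{theorem}\label{gap}
Assume \ref{H1}--\ref{H5}, and that $\rec=\{0,x^*\}$ with $x^*$ interior and $\rho^*>0$. For $K$ large, the process killed at $0$ has a qsd $\nu_K$ for which the limit
\[
g_K=-\lim_{t\to\infty}\frac1t\log\sup_{n\ne0}\big\|\PP_n(N^K(t)\in\cdot\,,\,t<T_0)-\PP_n(t<T_0)\,\nu_K\big\|_{\mathrm{TV}}
\]
exists, and
\[
\lim_{K\to\infty}g_K=\min\{\rho^*,\rho^0\}.
\]
The spectral gap of the killed generator has the same limit.
\end{theorem}

This is to be compared with the bound $g_K\ge c/\log K$ of \cite{ccm19}. The resilience is the limiting relaxation rate exactly when $\rho^*\le\rho^0$. Since $\rho^0$ depends only on the rates near the origin, a sample which stays near $Kx^*$ cannot tell whether this is the case.

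\subsection{Standing assumptions}\label{hypo}

We write $|x|=\sum_j|x_j|$. A point $x\in\R_+^d$ is \emph{chain recurrent} if, for all $\delta,T>0$, there are points $x_0=x,x_1,\dots,x_p=x$ of $\R_+^d$, with $p\geq1$, and times $t_i\ge T$ such that $|\varphi_{t_i}(x_i)-x_{i+1}|<\delta$. The set $\rec$ of these points contains all equilibria and closed orbits.

\begin{enumerate}[label=\textbf{H.\arabic*}]
\item\label{H1} The maps $B,D:\R_+^d\to\R_+^d$ are $C^\infty$ up to the boundary, and $D_j(x)=0$ when $x_j=0$.
\item\label{H2} There are $y_0>0$ and a positive non-decreasing function $h$ with $\int_{y_0}^\infty \mathrm{d}y/h(y)<\infty$ such that $|D(x)|\ge\max\{2|B(x)|,h(|x|)\}$ for $|x|\ge y_0$.
\item\label{H3} The set $\rec$ is a finite disjoint union of compact invariant sets, the pieces. On each piece $\Lambda$ the set $I=\{i:x_i>0\}$ is constant, and $J$ denotes its complement. For $i\in I$, $B_i+D_i>0$ on $\Lambda$. For $j\in J$, $B_j$ vanishes on the face near $\Lambda$.
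\item\label{H4} Each piece is either a hyperbolic equilibrium of the flow in its face, or a hyperbolic set of this flow without equilibria. In the second case there is a continuous invariant splitting $\R^I=\R X\oplus E^s\oplus E^u$ over $\Lambda$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. In the first case, $\R^I=E^s\oplus E^u$.
\item\label{H5} For each piece there are smooth real functions $(v_j)_{j\in J}$ on the face such that
\[
X\cdot\nabla v_j+\sum_{j'\in J}b_{jj'}v_{j'}-d_jv_j<0\quad\text{on }\Lambda,\qquad j\in J .
\]
\end{enumerate}

Assumption \ref{H5} means that the absent species are not critical. No sign is imposed on $v_j$, so they may invade or decline. At an equilibrium, it holds as soon as the matrix $(b_{jj'}-\delta_{jj'}d_j)$ is invertible. Hence an equilibrium that is hyperbolic in $\R^d$ satisfies both \ref{H4} and \ref{H5}.

If $(b_{jj'})$ is diagonal, \ref{H5} holds on any piece where each invasion rate $r_j=b_{jj}-d_j$ has averages of one strict sign under all invariant measures. Indeed, for $T$ large one can take $v_j=\mp\exp\int_0^T(1-t/T)\,r_j\circ\varphi_t\dd t$.

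The setting of \cite{ccmm} is covered whenever \ref{H1} holds and $B_i(x^*)>0$ for all $i$. There $\rec=\{0,x^*\}$, and $v=-x^*$ works at the origin.

\subsection{An example}

For $\vartheta\ge0$, take
\[
B(x)=\begin{pmatrix}\vartheta x_1+4x_2\\ x_1+4\vartheta x_2\end{pmatrix},\qquad
D(x)=\begin{pmatrix}x_1(\vartheta+x_1+x_2)\\ x_2(4\vartheta+x_1+x_2)\end{pmatrix}.
\]
The vector field does not depend on $\vartheta$. In the variables $y=x_1+x_2$ and $p=x_1/y$ it reads $\dot p=4(1-p)^2-p^2$, $\dot y=y(4-3p-y)$. So the origin repels, $x^*=(4/3,2/3)$ attracts all other orbits, and $\rec=\{0,x^*\}$. The eigenvalues of $DX$ are $\pm2$ at the origin and $-2,-4$ at $x^*$. All our assumptions hold, and $\rho^*=2$.

Both extinction probabilities equal $q=\vartheta/(1+\vartheta)$, whence
\[
M^0(0)=\begin{pmatrix}-1-q&q\\4q&-4-4q\end{pmatrix},\qquad
\rho^0=\frac{5(1+q)-\sqrt{9+18q+25q^2}}{2}.
\]
As $\vartheta$ varies, $\lim_K g_K=\rho^0$ takes every value in $[1,5-\sqrt{13})$. The limiting gap is therefore not a function of the differential equation, and the obvious extension of the one-dimensional formula, which would give $2$, is false.

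\subsection{Organization of the paper}

We encode the eigenvalues as zeros of the determinant of a time average of the semigroup, and show that this determinant stays bounded as $K\to\infty$. It is then enough to compute limits of traces over bounded times.

Section \ref{sec:det} introduces the determinants. Section \ref{sec:local} contains the estimates on the process near a piece. In Section \ref{sec:piece} we bound the determinant attached to a piece and compute the traces. The splitting into a triangular part and a trace class part used there is an idea of Baladi and Tsujii \cite{bt} for hyperbolic diffeomorphisms; see also \cite{fs} for escape functions of flows. In Section \ref{sec:proofs} we assemble the pieces using pseudo-orbits, in the spirit of Conley \cite{conley}, and prove Theorems \ref{main} and \ref{gap}. Proposition \ref{explicit} is proved in Appendix \ref{app}.

\begin{notations}
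The letters $C$ and $c$ denote positive constants, independent of $K$, which may change from line to line. Estimates are meant for $K$ large. The trace norm is $\|\cdot\|_{\mathrm{tr}}$. It is at most the sum of the moduli of the matrix entries in any orthonormal basis. We refer to \cite{simon} for Fredholm determinants.
\end{notations}

\section{Time averages of the semigroup and their determinants}\label{sec:det}

\subsection{Estimates starting from anywhere}

Let $S_t$ be the semigroup of $N^K$, and $p_t(n,m)$ its transition probabilities.

\begin{lemma}\label{tail}
The process does not explode. For $0<\tau<T$ there is $R>y_0$ such that
\[
\PP_n\big(|N^K(t)|\ge m\big)\le C\e^{-cm}\qquad\text{for all } n\in\Z_+^d,\ t\in[\tau,T],\ m\ge RK .
\]
\end{lemma}

\begin{proof}
By \ref{H2}, $\gen 2^{|\cdot|}\le CK2^{y_0K}$. This gives non-explosion and
\begin{equation}\label{expmom}
\E_n\big[2^{|N^K(t)|}\big]\le2^{|n|}+CKt\,2^{y_0K}.
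\end{equation}
Let $a=\lfloor m/2\rfloor$ and let $\sigma$ be the first time at which $|N^K|\le a$. Put $\theta_i=a/(Kh(i/K))$ for $i>a$, and $W(n)=\exp\sum_{a<i\le|n|}\theta_i$. Since $1/h$ is monotone and integrable, $y/h(y)\to0$. Hence, for $R$ large, $\theta_i\le1/4$ and $\sum_{i>a}\theta_i\le a\tau/8$. For $|n|=i>a$ we get
\[
\frac{\gen W(n)}{W(n)}\le K|D(n/K)|\Big(\frac{\e^{\theta_i}-1}2+\e^{-\theta_i}-1\Big)\le-K|D(n/K)|\frac{\theta_i}4\le-\frac a4 .
\]
Thus $\PP_n(\sigma>\tau)\le\e^{-a\tau/4}W(n)\le\e^{-a\tau/8}$. By the strong Markov property and \eqref{expmom}, the event $\{\sigma\le\tau,\ |N^K(t)|\ge m\}$ has probability at most $2^{-m}(2^a+CKT2^{y_0K})$. The lemma follows if $R\ge2y_0$.
\end{proof}

We also use the law of large numbers in its exponential form (see \cite[Section 4]{dn}). For all $R,T,\delta>0$ and $|n|\le RK$,
\begin{equation}\label{lln}
\PP_n\Big(\sup_{t\le T}\big|N^K(t)/K-\varphi_t(n/K)\big|\ge\delta\Big)\le C\e^{-cK}.
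\end{equation}

\subsection{Determinants}

Let $\mathscr H$ be the Hilbert space with norm $\|f\|^2=\sum_n|f(n)|^2(1+|n|)^{-2d-2}$. For $\chi\in C_c^\infty((0,\infty))$, define
\[
A_K(\chi)=\int\chi(t)S_t\dd t .
\]
Note that $A_K(\chi)^p=A_K(\chi^{*p})$, where $*$ denotes convolution.

\begin{lemma}\label{mapping}
The operator $A_K(\chi)$ is of trace class on $\mathscr H$. The eigenvalues $\mu$ of $\gen$ satisfy $\re\mu\le0$ and $\sum_\mu\e^{t\re\mu}<\infty$ for $t>0$, and
\[
\det\big(1-zA_K(\chi)\big)=\prod_\mu\Big(1-z\int\chi(t)\e^{\mu t}\dd t\Big).
\]
For $t>0$, $S_t$ is compact on $\ell^\infty$, and its non-zero eigenvalues are the numbers $\e^{t\mu}$.
\end{lemma}

\begin{proof}
By Lemma \ref{tail}, $\sup_n\sum_m p_t(n,m)(1+|m|)^{d+1}$ is finite, locally uniformly in $t>0$. So $S_t$ and $A_K(\chi)$ map $\mathscr H$ into $\ell^\infty$, are compact on $\ell^\infty$, and have summable entries in the natural orthonormal basis of $\mathscr H$.

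Let $E$ be a generalized eigenspace of one of these operators, for a non-zero eigenvalue. It is finite-dimensional, consists of bounded functions, and is invariant under the semigroup. By the backward equation, $\gen E\subset E$ and $S_s=\e^{s\gen}$ on $E$. Conversely, Dynkin's formula gives $S_s=\e^{s\gen}$ on any finite-dimensional $\gen$-invariant space of bounded functions. This identifies the non-zero eigenvalues of $S_t$ and $A_K(\chi)$, with their multiplicities. The remaining claims follow from $\|S_t\|_{\ell^\infty}\le1$, Weyl's inequality and Lidskii's theorem.
\end{proof}

For $A$ of trace class, $\adj(1-zA)=\det(1-zA)\,(1-zA)^{-1}$ is an entire function of $z$. We call a family $(A_K)$ of trace class operators \emph{tame} if, for all $r,\varepsilon>0$, there is $C$ such that, for $K$ large and $|z|\le r$,
\[
|\det(1-zA_K)|\le C,\qquad\|\adj(1-zA_K)\|\le C\e^{\varepsilon K}.
\]

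\begin{lemma}\label{tame}
Let $(A_K)$ be tame.
\begin{enumerate}[(i)]
\item For each $r>0$ there are radii $r_K\in[r,r+1]$ such that, for every $\varepsilon>0$, $\|(1-zA_K)^{-1}\|=\mathcal O(\e^{\varepsilon K})$ on the circle $|z|=r_K$.
\item If $\|A_K'-A_K\|_{\mathrm{tr}}=\mathcal O(\e^{-cK})$, then $(A_K')$ is tame, and $\det(1-zA'_K)-\det(1-zA_K)\to0$ locally uniformly in $z$.
\item If $A_K=U_KV_K$, where $U_K$ and $V_K$ are finite matrices with norms polynomially bounded in $K$, then $(V_KU_K)$ is tame. Finite direct sums of tame families are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinants form a normal family, and every limit point equals $1$ at $z=0$. A limit point therefore has no zero on some circle with radius in $[r,r+1]$. Arguing along subsequences, we find radii $r_K$ such that $|\det(1-zA_K)|\ge c$ for $|z|=r_K$. This proves (i).

On these circles, $(1-zA_K)^{-1}(1-zA_K')$ differs from the identity by $\mathcal O(\e^{-cK})$ in trace norm. The estimates required for (ii) thus hold on the circles, and inside them by the maximum principle.

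Finally, $1-zUV$ and $1-zVU$ have the same determinant, and $\adj(1-zVU)=\det(1-zUV)+zV\adj(1-zUV)U$. The statement on direct sums is immediate from the definition.
\end{proof}

\section{Controlling the process near a piece}\label{sec:local}

\subsection{A localized process}

In this section and the next, a piece $\Lambda$ is fixed. We write points as $(x,y)\in\R^I\times\R_+^J$, and view $\Lambda$ as a subset of $\R^I$. A state $n$ is written $(x,k)$, with $x=(n_i/K)_{i\in I}$ and $k=(n_j)_{j\in J}$, so that $y=k/K$.

Let $V(\delta)=\{(x,y):\dist(x,\Lambda)<\delta,\ |y|<\delta\}$. Choose $\delta_0<1/2$ so small that the sets $V(2\delta_0)$ of different pieces have disjoint closures, and that the following holds on $V(2\delta_0)$. For $i\in I$, $x_i\ge c$ and $B_i+D_i\ge c$. For $j\in J$, $B_j(x,0)=0$. Finally, for some $c_0\in(0,1]$,
\begin{equation}\label{lyap}
X(x,y)\cdot\nabla_{x,y}\langle v(x),y\rangle\le-c_0|y| .
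\end{equation}
The last condition follows from \ref{H5} by Taylor expansion in $y$. We set $V_\Lambda=V(\delta_0)$.

Take a smooth function $0\le\kappa\le1$, equal to $1$ on $V_\Lambda$ and compactly supported in $V(2\delta_0)$. Define
\[
\beta_{e_i}=\kappa B_i+(1-\kappa)\un_{\{i\in I\}},\qquad\beta_{-e_i}=\kappa D_i+(1-\kappa)\un_{\{i\in I\}} .
\]
After cutting off $v$ far from $\Lambda$, we may let $x$ vary in a torus $\TT=(\R/L\Z)^I$, with $L$ a large integer. Let $\mathcal E_I=\{\pm e_i:i\in I\}$, and define $\mathcal E_J$ likewise. The localized process $(Y_t,Z_t)$ is the killed Markov process on $\TT\times\{k\in\Z_+^J:|k|\le K\}$ with generator
\[
\lgen=\sum_{\ell\in\mathcal E_I}\beta_\ell\nabla_\ell+\pgen,
\]
where $\nabla_\ell f(x,k)=K\big(f(x+\ell/K,k)-f(x,k)\big)$ and
\[
\pgen f(x,k)=\sum_{\ell\in\mathcal E_J}K\beta_\ell\,\big(f(x,k+\ell)-f(x,k)\big)-(1-\kappa)|k|f(x,k).
\]
All coefficients are evaluated at $(x,k/K)$. Those of $\pgen$ are $\mathcal O(|k|)$, together with all their derivatives in $x$. We denote the semigroup by $\widetilde S_t$. The starting point $x$ may be anywhere in $\TT$. When $\widetilde S_t$ is treated as a matrix, $x$ is restricted to the lattice $\TT_K=(K^{-1}\Z/L\Z)^I$ and the norm is that of $\ell^2$.

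Fix $0<\tau<T$. Choose $\delta_1>0$ such that $\varphi_t(V(2\delta_1))\subset V(\delta_0/2)$ for $0\le t\le T$. By \eqref{lln}, if they start from the same point of $V(2\delta_1)$, the original and localized processes can be coupled so that
\begin{equation}\label{couple}
\PP\big(\text{they coincide and stay in $V_\Lambda$ up to time $T$}\big)\ge1-C\e^{-cK}.
\end{equation}

\subsection{The absent species}

For $\varepsilon>0$, let $\theta(x,k)=\e^{\varepsilon\langle v(x),k\rangle}$.

\begin{lemma}\label{damp}
There are $\alpha_0,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $t\in[\tau,T]$, the $(k,l)$ block of $\theta^{-1}\widetilde S_t\theta$ has norm at most $C\e^{-\alpha_0\varepsilon(|k|+|l|)}$ on $\ell^2(\TT_K)$.
\end{lemma}

\begin{proof}
For $s\in[0,t]$, put $\Theta_s=\theta\,\e^{\varepsilon\alpha_0(2s/t-1)|k|}$. The matrix $U_s=\Theta_0^{-1}\widetilde S_s\Theta_s$ solves $\partial_sU_s=U_sH_s$, where
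\[
H_s=\Theta_s^{-1}\lgen\Theta_s+\partial_s\log\Theta_s .
\]
We have to show that $\|U_t\|\le C$.

The off-diagonal entries of $H_s$ are non-negative. A jump in $\mathcal E_I$ has rate $\mathcal O(K)$ and changes $\log\Theta_s$ by $\mathcal O(\varepsilon|k|/K)$. A jump in $\mathcal E_J$ has rate $\mathcal O(|k|)$ and changes it by $\mathcal O(\varepsilon)$. Moreover $\sum_\ell\beta_\ell\,\ell=\kappa X$. Expanding to first order and using \eqref{lyap}, we see that the row sum of $H_s$ at $(x,k)$ is at most
\[
\varepsilon|k|\Big(\frac{2\alpha_0}\tau-c_0\kappa+C\big(\alpha_0+\varepsilon+K^{-1}\big)\Big)-(1-\kappa)|k| .
\]
This is non-positive if $\alpha_0$ and $\varepsilon_0$ are small and $K$ is large.

The entry of $H_s$ corresponding to the jump $\ell$ is $K$ times a function of $(x,y)$ which is Lipschitz uniformly in $K$. Hence each column sum exceeds the corresponding row sum by at most $C$. From $2|f(z)f(z')|\le|f(z)|^2+|f(z')|^2$ we get $\re\langle H_sf,f\rangle\le C\|f\|^2$. Therefore $\|U_t\|\le\e^{CT}$.
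\end{proof}

\subsection{The resident species}

The frequencies of $\TT_K$ form the set $\Xi_K=\frac{2\pi}L\Z^I\cap(-\pi K,\pi K]^I$. Let $\tilde\varphi_t$ be the flow on $\TT$ of $\widetilde X(x)=\sum_{\ell\in\mathcal E_I}\beta_\ell(x,0)\ell$. It coincides with $\varphi_t$ when $\dist(x,\Lambda)<2\delta_1$ and $0\le t\le T$.

\begin{lemma}\label{symbol}
For $f\in C^\infty(\TT)$, $\xi\in\Xi_K$ and $l\in\Z_+^J$, let
\[
u(t,x,k)=\e^{-\ii\xi\cdot\tilde\varphi_t(x)}\,\E_{x,k}\big[\e^{\ii\xi\cdot Y_t}f(Y_t);\,Z_t=l\big].
\]
For $t\le T$, every derivative of $u$ of order $r$ in $(t,x)$ is bounded by $C_r\|f\|_{C^r}\,W(k)^r$, where $W(k)=1+|k|+|\xi|^2/K$.
\end{lemma}

\begin{proof}
For fixed $K$, $\lgen$ is bounded on each space $C^r$, so $u$ is smooth. Put $\phi_\ell=\xi\cdot(\tilde\varphi_t(x+\ell/K)-\tilde\varphi_t(x))$. The backward equation reads
\begin{equation}\label{back}
\partial_tu=\sum_{\ell\in\mathcal E_I}\beta_\ell\e^{\ii\phi_\ell}\nabla_\ell u+gu+\pgen u,
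\end{equation}
where
\[
g=K\sum_{\ell\in\mathcal E_I}\beta_\ell\,(\e^{\ii\phi_\ell}-1)-\ii\,\xi\cdot D\tilde\varphi_t(x)\widetilde X(x).
\]
The following estimates hold together with all derivatives in $(t,x)$:
\[
\phi_\ell=\frac{\xi\cdot D\tilde\varphi_t(x)\ell}K+\mathcal O\Big(\frac{|\xi|}{K^2}\Big),\qquad
\sum_{\ell\in\mathcal E_I}\beta_\ell\,\ell=\widetilde X(x)+\mathcal O\Big(\frac{|k|}K\Big).
\]
Since $|\xi|\le CK$, it follows that $\beta_\ell\e^{\ii\phi_\ell}=\mathcal O(1)$ and $g=\mathcal O(W(k))$, again with all derivatives.

The propagator of \eqref{back} is $\widetilde S_{t-s}$ multiplied on both sides by phases, so it is dominated by $\widetilde S_{t-s}$. Also $\lgen W^r\le C_rW^r$, whence $\widetilde S_tW^r\le\e^{C_rt}W^r$. Let
\[
m_r(t)=\max_{|\alpha|\le r}\,\sup_{x,k}\,W(k)^{-r}|\partial_x^\alpha u(t,x,k)| .
\]
Clearly $m_0\le\|f\|_\infty$. Apply $\partial_x^\alpha$ to \eqref{back}, with $|\alpha|\le r$. Then $\partial^\alpha_xu$ solves the same equation with a source, made of the terms in which a derivative falls on a coefficient. Now $\nabla_\ell$ is bounded by one derivative, and $W$ changes by a factor at most $2$ in one jump. So the source is at most $C(m_r+m_{r-1})W^r$, and Duhamel's formula gives
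\[
m_r(t)\le C\|f\|_{C^r}+C\int_0^t\big(m_r(s)+m_{r-1}(s)\big)\dd s .
\]
Gronwall's lemma and induction on $r$ bound the derivatives in $x$. By \eqref{back}, each derivative in $t$ costs one derivative in $x$ or one factor $W$.
\end{proof}

Let $G(t,x)$ be smooth and supported in $[\tau,T]\times\{\dist(x,\Lambda)\le\delta_1\}$. Let $f\in C^\infty(\TT)$, $\omega\in\R$ and $0<\varepsilon\le\varepsilon_0$. We consider the matrix
\begin{equation}\label{calA}
\mathcal A=\int\e^{-\ii\omega t}\,G(t,\cdot)\,\theta^{-1}\widetilde S_t\,\theta f\dd t ,
\end{equation}
in which $G$, $\theta$ and $f$ act by multiplication. We denote by $\mathcal A(\eta,k;\xi,l)$ its entries in the orthonormal Fourier basis for the variable $x$, the row index being $(\eta,k)$. The next result says that they are negligible unless the flow carries the frequency $\xi$ to the frequency $\eta$.

\begin{proposition}\label{osc}
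Let $\delta>0$ and $\xi,\eta\in\Xi_K$. Suppose that
\begin{equation}\label{nonstat}
\big|D\varphi_t(x)^{\intercal}\xi-\eta\big|+\un_{\{\omega=0\}}\big|\xi\cdot X(\varphi_tx)\big|\ge\delta\,(|\xi|+|\eta|)
\end{equation}
for all $(t,x)\in\supp G$ such that $\dist(\varphi_tx,\supp f)\le\delta$. Then, for every $r$,
\[
|\mathcal A(\eta,k;\xi,l)|\le C_r\,\e^{-\alpha_0\varepsilon(|k|+|l|)/2}\,(1+|\xi|+|\eta|)^{-r}.
\]
The constant depends on $\varepsilon$, $\delta$ and bounds on finitely many derivatives of $G$ and $f$. It does not depend on $K,\omega,\xi,\eta,k,l$.
\end{proposition}

\begin{proof}
\textbf{Step 1: reductions.} By Lemma \ref{damp}, the entry is at most $C\e^{-\alpha_0\varepsilon(|k|+|l|)}$. It is enough to bound it also by $C_r\e^{C_0(|k|+|l|)}(1+|\xi|+|\eta|)^{-r}$ for all $r$, with $C_0$ independent of $r$. Indeed, a weighted geometric mean of the two bounds gives the result.

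The $C^r$ norms of $\theta(\cdot,k)^{\pm1}$ are at most $C_r\e^{C|k|}$, with $C$ independent of $r$. So we can absorb $\theta(\cdot,k)^{-1}$ into $G$ and $\theta(\cdot,l)$ into $f$. It remains to show that, for some $r'=r'(r)$, the quantity
\begin{equation}\label{entry}
\frac1{\#\TT_K}\sum_{x\in\TT_K}\e^{-\ii\eta\cdot x}\int\e^{-\ii\omega t}G(t,x)\,\E_{x,k}\big[\e^{\ii\xi\cdot Y_t}f(Y_t);Z_t=l\big]\dd t
\end{equation}
has modulus at most $C_r\|G\|_{C^{r'}}\|f\|_{C^{r'}}(1+|k|+|l|)^{r'}(1+|\xi|+|\eta|)^{-r}$. We omit the norms of $G$ and $f$ from now on.

As $|\xi|+|\eta|\le CK$, the bound is trivial if $|k|>\sqrt K$. Otherwise, by \eqref{lln} and \eqref{couple}, $Y_t$ is within $\delta/2$ of $\varphi_t(x)$ with probability $1-\mathcal O(\e^{-cK})$. We may therefore multiply $G$ by a smooth cutoff in $\varphi_t(x)$, and assume that \eqref{nonstat} holds on all of $\supp G$.

\textbf{Step 2: the case $|\xi|\le K^{3/4}$.} By Poisson summation, \eqref{entry} equals
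\[
\sum_{j\in\Z^I}L^{-\#I}\iint\e^{\ii(\xi\cdot\varphi_t(x)-\eta_j\cdot x-\omega t)}\,G(t,x)\,u(t,x,k)\dd x\dd t,\qquad\eta_j=\eta+2\pi Kj,
\]
with $u$ as in Lemma \ref{symbol}. Let $s_j=|\xi|+|\eta_j|$. We integrate by parts in $(t,x)$ if $\omega=0$, and in $x$ alone otherwise. In these variables, the derivatives of the phase are $\mathcal O(s_j)$ and its gradient has norm at least $cs_j$. For $j=0$ this is \eqref{nonstat}. For $j\ne0$ it holds because $|\eta_j|\ge cK|j|$ is much larger than $|\xi|$.

Since $|\xi|^2/K\le|\xi|^{2/3}$, the derivatives of order $r$ of $Gu$ are $\mathcal O\big((1+|k|)^r(1+s_j)^{2r/3}\big)$. After $r$ integrations by parts, the $j$th term is $\mathcal O\big((1+|k|)^r(1+s_j)^{-r/3}\big)$. Summing over $j$ gives the claim, as $r$ is arbitrary.

\textbf{Step 3: the case $|\xi|>K^{3/4}$.} Here we use the noise. On the state space, define
\[
\sigma=-\ii\omega+K\sum_{\ell\in\mathcal E_I}\beta_\ell\,(\e^{\ii\xi\cdot\ell/K}-1),\qquad
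\mathcal M=\sum_{\ell\in\mathcal E_I}\beta_\ell\,\e^{\ii\xi\cdot\ell/K}\nabla_\ell+\pgen .
\]
Since $\beta_{e_i}+\beta_{-e_i}\ge c$ for $i\in I$, we have $|\sigma|\ge|\re\sigma|\ge c|\xi|^2/K$. The derivatives of $\sigma$ in $x$ are $\mathcal O(|\xi|)$. Hence the derivatives of order $j\ge0$ of $1/\sigma$ are $\mathcal O(K^{-1/2+j/4})$.

Fix the starting point $(x,k)$. For a smooth function $\zeta(t,x',k')$ vanishing when $t\notin[\tau,T]$, put
\[
\mathcal I(\zeta)=\int\E_{x,k}\big[\e^{\ii(\xi\cdot Y_t-\omega t)}\zeta(t,Y_t,Z_t)\big]\dd t .
\]
Dynkin's formula gives $\mathcal I\big(\sigma\zeta+(\partial_t+\mathcal M)\zeta\big)=0$. Replacing $\zeta$ by $\zeta/\sigma$ and iterating, we obtain
\[
\mathcal I(\zeta)=\mathcal I(\mathcal Q^r\zeta),\qquad\mathcal Q\zeta=-(\partial_t+\mathcal M)(\zeta/\sigma).
\]
We apply this to $\zeta(t,x',k')=G(t,x)f(x')\un_{\{k'=l\}}$. Its first $r$ iterates under $\mathcal Q$ are supported in $|k'-l|\le r$. For such functions, the norms $\|\zeta\|_j=\max_{|\alpha|\le j}K^{-|\alpha|/4}\|\partial_{t,x'}^\alpha\zeta\|_\infty$ satisfy
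\[
\|\mathcal Q\zeta\|_j\le CK^{-1/2}\big(K^{1/4}+|l|\big)\|\zeta\|_{j+1}.
\]
So \eqref{entry} is $\mathcal O\big((1+|l|)^rK^{-r/4}\big)$. This suffices because $|\xi|+|\eta|\le CK$.
\end{proof}

\section{Determinants and traces near a piece}\label{sec:piece}

\subsection{The determinant is bounded}

Fix $\tau>0$ and take $T=2\tau$. A family $\chi_K(t)=\e^{-\ii\omega_Kt}\chi_K^0(t)$ is called \emph{admissible} for $\Lambda$ if the $\chi^0_K$ are supported in $[\tau,2\tau]$ and bounded in every $C^r$, and if the real numbers $\omega_K$ vanish unless $\Lambda$ is an equilibrium.

\begin{proposition}\label{local}
There is a bounded function $\psi_\Lambda$, equal to $1$ near $\Lambda$ and vanishing outside $V(\delta_1)$, such that the family of finite matrices
\[
A_{K,\Lambda}(\chi_K)=\psi_\Lambda\,A_K(\chi_K)\,\un_{V_\Lambda}
\]
is tame whenever $(\chi_K)$ is admissible. Here $\psi_\Lambda$ and $\un_{V_\Lambda}$ are evaluated at $n/K$.
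\end{proposition}

\begin{proof}
\textbf{Step 1: a partition of unity.} Let $\delta<\delta_1$ be small. Choose finitely many points $x_a\in\Lambda$ and smooth real functions $\psi_a$, supported within distance $\delta$ of $x_a$, such that $\sum_a\psi_a^2=1$ near $\Lambda$. Let $\iota f=(\un_{\{|y|<\delta\}}\psi_af)_a$, and let $\psi_\Lambda=\iota^*\iota=\un_{\{|y|<\delta\}}\sum_a\psi_a^2$. By \eqref{couple} and Lemma \ref{tame}, it is enough to prove that
\[
\mathbf A=\iota\Big(\int\chi_K(t)\widetilde S_t\dd t\Big)\iota^*
\]
is tame. We use the Fourier basis, now indexed by triples $(a,\xi,k)$. The $(a,a')$ block of $\theta^{-1}\mathbf A\theta$ is the matrix \eqref{calA} with $G=\chi^0_K\psi_a$ and $f=\psi_{a'}$, restricted to $|k|,|l|<\delta K$.

\textbf{Step 2: an escape function.} Equip $E^u$ and $E^s$ with continuous adapted norms, in which expansion and contraction take place from time $0$ on \cite[Section 5.1]{fh}. For $x\in\Lambda$, let $\|\xi\|_x^u$ and $\|\xi\|_x^s$ be the norms of the linear form $\xi$ restricted to $E^u_x$ and to $E^s_x$. There is $\Gamma>1$ such that, for $t\ge\tau$,
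\begin{equation}\label{hyp}
\|D\varphi_t(x)^\intercal\xi\|_x^u\ge\Gamma^2\|\xi\|^u_{\varphi_tx},\qquad
\|D\varphi_t(x)^\intercal\xi\|_x^s\le\Gamma^{-2}\|\xi\|^s_{\varphi_tx}.
\end{equation}
Writing $\log^+_\Gamma=\max(\log_\Gamma,0)$, set
\[
g_a(\xi)=\begin{cases}\log_\Gamma^+\|\xi\|^u_{x_a}&\text{if }\|\xi\|^u_{x_a}\ge\|\xi\|^s_{x_a},\\[2pt]-\log_\Gamma^+\|\xi\|^s_{x_a}&\text{otherwise.}\end{cases}
\]
We claim the following, for $\delta$ small enough. If the hypothesis of Proposition \ref{osc} fails for the block $(a,a')$, then
\begin{equation}\label{escape}
g_a(\eta)\ge g_{a'}(\xi)+1\qquad\text{or}\qquad|\xi|+|\eta|\le C .
\end{equation}

Indeed, \eqref{nonstat} then fails at some $(t,x)$ with $t\in[\tau,2\tau]$, $|x-x_a|\le\delta$ and $|\varphi_tx-x_{a'}|\le2\delta$. Hence $|\eta|\le C|\xi|$, the point $\varphi_t(x_a)\in\Lambda$ is within $\mathcal O(\delta)$ of $x_{a'}$, and
\[
\eta=D\varphi_t(x_a)^\intercal\xi+\mathcal O(\delta|\xi|).
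\]
If $\Lambda$ is not an equilibrium, then $\omega_K=0$ and we also have $\xi\cdot X(x_{a'})=\mathcal O(\delta|\xi|)$. In both cases \ref{H4} shows that $m=\max(\|\xi\|^u_{x_{a'}},\|\xi\|^s_{x_{a'}})$ is at least $c|\xi|$. By \eqref{hyp} and uniform continuity,
\[
\|\eta\|^u_{x_a}\ge\Gamma^2\|\xi\|^u_{x_{a'}}-o(1)\,m,\qquad\|\eta\|^s_{x_a}\le\Gamma^{-2}\|\xi\|^s_{x_{a'}}+o(1)\,m,
\]
where $o(1)\to0$ as $\delta\to0$. If $m<\Gamma$, the second alternative of \eqref{escape} holds, so suppose that $m\ge\Gamma$.

If $\|\xi\|^u_{x_{a'}}=m$, then $\|\eta\|^u_{x_a}\ge\Gamma m\ge\|\eta\|^s_{x_a}$, which gives the first alternative. Otherwise $g_{a'}(\xi)=-\log_\Gamma m$ and $\|\eta\|^s_{x_a}\le m/\Gamma$. Since $g_a(\eta)\ge-\log^+_\Gamma\|\eta\|^s_{x_a}$ in all cases, the first alternative holds again. This proves the claim, and fixes $\delta$.

\textbf{Step 3: a triangular decomposition.} Let $r>0$ and $0<\varepsilon\le\varepsilon_0$. Call $\lfloor g_a(\xi)\rfloor$ the \emph{level} of the index $(a,\xi,k)$. It is $\mathcal O(\log(2+|\xi|))$. For $\mu>0$, let $\mathbf W$ be the diagonal matrix with entries $\e^{-\mu\cdot\mathrm{level}}$, and write
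\[
\mathbf W\theta^{-1}\mathbf A\theta\,\mathbf W^{-1}=\mathbf T+\mathbf R ,
\]
where $\mathbf T$ keeps the entries whose row has a strictly larger level than their column. Then $\mathbf T$ is nilpotent.

By Lemma \ref{damp}, $\|\theta^{-1}\mathbf A\theta\|\le C_\varepsilon$. The entries of this matrix for which the level of the row exceeds that of the column by a given $j$ form an orthogonal sum of submatrices, hence a matrix of norm at most $C_\varepsilon$. Thus $\|\mathbf T\|\le C_\varepsilon\sum_{j\ge1}\e^{-\mu j}$. We fix $\mu$, independently of $K$, so that $\|\mathbf T\|\le1/(2r)$.

By \eqref{escape}, Proposition \ref{osc} applies to all the entries kept in $\mathbf R$, except those with $|\xi|+|\eta|\le C$, for which we use Lemma \ref{damp}. Conjugation by $\mathbf W$ multiplies an entry by at most a fixed power of $2+|\xi|+|\eta|$. The entries of $\mathbf R$ are therefore summable uniformly in $K$, and $\|\mathbf R\|_{\mathrm{tr}}\le C$.

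For $|z|\le r$, we factor
\[
1-z(\mathbf T+\mathbf R)=(1-z\mathbf T)(1+\mathbf E),\qquad\mathbf E=-z(1-z\mathbf T)^{-1}\mathbf R .
\]
The first factor has determinant $1$, and its inverse has norm at most $2$. Both $|\det(1+\mathbf E)|$ and $\|\adj(1+\mathbf E)\|$ are products of singular values of $1+\mathbf E$, so they are at most $\exp\|\mathbf E\|_{\mathrm{tr}}\le C$. Undoing the conjugations, we get
\[
|\det(1-z\mathbf A)|\le C,\qquad\|\adj(1-z\mathbf A)\|\le CK^{C}\e^{2\varepsilon\|v\|_\infty K}.
\]
Since $\varepsilon$ is arbitrarily small, $\mathbf A$ is tame.
\end{proof}

\subsection{The traces converge}

\begin{proposition}\label{trace}
The measure $\tm_\Lambda$ is locally finite on $(0,\infty)$, and for $\chi\in C_c^\infty((0,\infty))$,
\[
\lim_{K\to\infty}\Tr\big(\un_{V_\Lambda}A_K(\chi)\big)=\int\chi\dd\tm_\Lambda .
\]
If $\Lambda$ is an equilibrium and $|\omega_K|\to\infty$, then $\Tr\big(\un_{V_\Lambda}A_K(\e^{-\ii\omega_Kt}\chi)\big)\to0$.
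\end{proposition}

\begin{proof}
Choose $[\tau,T]\supset\supp\chi$, with the corresponding $\delta_1$ and $\varepsilon=\varepsilon_0$. Let $\mathcal P$ be the set of pairs in $[\tau,T]\times\overline{V_\Lambda}$ made of a time $t$ and a fixed point of $\varphi_t$. It is compact and contained in $[\tau,T]\times\Lambda$. By \eqref{lln}, $p_t(n,n)=\mathcal O(\e^{-cK})$ when $(t,n/K)\in[\tau,T]\times V_\Lambda$ is outside a given neighbourhood of $\mathcal P$.

By \ref{H4}, the map $\Psi(t,x)=\varphi_t(x)-x$, with values in $\R^I$, is a submersion at every point of $\mathcal P$. For an equilibrium, $D_x\Psi$ is invertible. Otherwise its range is $E^s\oplus E^u$, and $\partial_t\Psi=X$.

Take $G=\chi(t)G_0(t,x)$, where $G_0\geq0$ is smooth, equals $1$ near $\mathcal P$, and is supported close to $\mathcal P$. Take $f=1$. Then \eqref{nonstat} holds with $\eta=\xi$ and some $\delta>0$. By \eqref{couple}, and because conjugation by $\theta$ does not change the trace, the trace we want is
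\[
\sum_{|k|<\delta_1K}\ \sum_{\xi\in\Xi_K}\mathcal A(\xi,k;\xi,k)+\mathcal O(\e^{-cK}).
\]
By Proposition \ref{osc}, we may take the limit term by term.

Fix $k$ and $\xi$. The process $Y$ converges to the orbit of $x$. On bounded sets, the jump rates of $Z$ then converge to those of the branching process along this orbit, which does not explode. Consequently, uniformly in $\omega$,
\[
\mathcal A(\xi,k;\xi,k)=L^{-\#I}\iint\e^{-\ii\omega t}\,\e^{\ii\xi\cdot\Psi(t,x)}\,G_k(t,x)\dd x\dd t+o(1),
\]
where $G_k(t,x)=G(t,x)\,\pi_t^x(k,k)\,\theta(\varphi_tx,k)/\theta(x,k)$. If $|\omega_K|\to\infty$, this tends to $0$ by the Riemann--Lebesgue lemma.

If $\omega=0$, the limits are the Fourier coefficients of the image of the measure $G_k\dd x\dd t$ under $\Psi$. This image has a continuous density because $\Psi$ is a submersion, and the coefficients are summable by Proposition \ref{osc}. Their sum over $\xi$ is thus the value of the density at $0$. This value is the integral of $G_k$ against the measure $\delta_{\{\Psi=0\}}$ given by the coarea formula, and $G_k=\chi(t)\pi_t^x(k,k)$ where $\Psi=0$.

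We identify $\delta_{\{\Psi=0\}}$ as in Guillemin's trace formula \cite{guillemin}. For an equilibrium it is $\mathrm{d}t/|\det(1-\e^{tM})|$. Near a closed orbit $\gamma$, write $x=\varphi_s(x')$ with $x'$ in a transversal, and $\mathrm{d}x=\mathcal J\dd s\dd x'$. On $\{T_\gamma\}\times\gamma$, the Jacobian of $\Psi$ with respect to $(t,x')$ is $\mathcal J\,|\det(1-P_\gamma)|$. The measure is therefore $\mathrm{d}s/|\det(1-P_\gamma)|$, where $s$ runs over one primitive period.

Summing over $k$ yields $\int\chi\dd\tm_\Lambda$. For $\chi\ge0$ this follows by monotone convergence, and shows that $\tm_\Lambda$ is locally finite. The general case follows by dominated convergence.
\end{proof}

\section{Convergence of the spectrum}\label{sec:proofs}

\subsection{Assembling the pieces}

Fix $\tau>0$, and let $\psi_\Lambda$ be given by Proposition \ref{local}. Take $R$ as in Lemma \ref{tail} with $T=2\tau$, and so large that the forward invariant set $\mathcal C=\{x\in\R_+^d:|x|\le R\}$ contains every $V_\Lambda$. A \emph{$\delta$-chain} is a finite sequence $(x_i)$ in $\mathcal C$ such that $|\varphi_{t_i}(x_i)-x_{i+1}|<\delta$ for some times $t_i\in[\tau,2\tau]$.

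\begin{lemma}\label{chains}
Let $U$ be an open neighbourhood of $\rec$. There are $\delta>0$ and $p_0$ such that every $\delta$-chain has at most $p_0$ terms outside $U$. In particular, closed $\delta$-chains lie in $U$.
\end{lemma}

\begin{proof}
Suppose not. For every $\delta$, some $\delta$-chain then has two terms outside $U$ at distance less than $\delta$ from each other. This gives a closed $2\delta$-chain through a point of $\mathcal C\setminus U$. Let $x$ be a limit of such points as $\delta\to0$. Then $x$ lies on a closed $\delta$-chain for every $\delta$. Go $p$ times around this chain and group the steps $p$ by $p$. The new times are at least $p\tau$ and the new errors are at most $C_p\delta$. So $x\in\rec$, a contradiction.
\end{proof}

\begin{proposition}\label{glue}
Let $(\chi_K)$ be admissible for every piece. Then, locally uniformly in $z$,
\[
\det\big(1-zA_K(\chi_K)\big)-\prod_\Lambda\det\big(1-zA_{K,\Lambda}(\chi_K)\big)\longrightarrow0 .
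\]
Moreover, $\Tr A_{K,\Lambda}(\chi_K)^p-\Tr\big(\un_{V_\Lambda}A_K(\chi_K^{*p})\big)\to0$ for every $\Lambda$ and $p\ge1$.
\end{proposition}

\begin{proof}
Let $\psi=\sum_\Lambda\psi_\Lambda$, and let $U$ be an open neighbourhood of $\rec$ on which $\psi=1$. Take $\delta<\delta_0/2$ and $p_0$ as in Lemma \ref{chains}. Write $A=A_K(\chi_K)$, and discard the unlikely transitions by setting
\[
A'(n,m)=\un_{\{|m|\le RK\}}\int\chi_K(t)\,p_t(n,m)\,\un_{\{|n|>RK\text{ or }|m/K-\varphi_t(n/K)|<\delta\}}\dd t .
\]
By Lemma \ref{tail} and \eqref{lln}, $\|A-A'\|_{\mathrm{tr}}=\mathcal O(\e^{-cK})$ on $\mathscr H$, and $\|A\|_{\mathrm{tr}}$ is polynomially bounded in $K$.

A step of $A'$ from the support of $\psi_\Lambda$ ends in $V_\Lambda$. Hence $\psi A'$ is the direct sum of the matrices $\psi_\Lambda A'\un_{V_\Lambda}$ and of a zero block. These matrices are exponentially close to $A_{K,\Lambda}(\chi_K)$, and on $V_\Lambda$ the norms of $\mathscr H$ and $\ell^2$ differ by polynomial factors. By Proposition \ref{local} and Lemma \ref{tame}, $\psi A'$ is tame, and its determinant differs from the product in the statement by $o(1)$.

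Consider a path along which the product of the entries of $A'$ is not zero. After deleting its first point and dividing by $K$, it is a $\delta$-chain. A closed path therefore stays in $U$, and in a single $V_\Lambda$. It follows that
\[
\Tr (A')^p=\Tr(\psi A')^p,\qquad\Tr\big(\un_{V_\Lambda}(A')^p\big)=\Tr(\psi_\Lambda A'\un_{V_\Lambda})^p .
\]
The second identity proves the statement on traces. The first gives $\det(1-zA')=\det(1-z\psi A')$.

Likewise, a product of factors $\psi A'$ and $(1-\psi)A'$ vanishes if it has more than $p_0+1$ factors of the second kind. With $\mathcal G(z)=(1-z\psi A')^{-1}$, we deduce that
\[
(1-zA')^{-1}=\sum_{p=0}^{p_0+1}\big(z\,\mathcal G(z)(1-\psi)A'\big)^p\,\mathcal G(z),
\]
first for small $z$, then as meromorphic functions. On the circles given by Lemma \ref{tame}(i) for $\psi A'$, the right-hand side is $\mathcal O(\e^{\varepsilon K})$ for every $\varepsilon>0$. By the maximum principle for the adjugate, $A'$ is tame. Lemma \ref{tame}(ii) now allows us to replace $A'$ by $A$.
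\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a smooth probability density $\chi$ supported in $[1,2]$, and let $\hat\chi(s)=\int\chi(t)\e^{-st}\dd t$. We have $|\hat\chi(s)|<1$ when $\re s\ge0$ and $s\ne0$, and $\hat\chi$ decays rapidly in vertical strips. So there is $c_*>0$ such that the only zero of $1-\hat\chi$ in $\{\re s\ge-c_*\}$ is a simple zero at $s=0$.

\textbf{Step 1: eigenvalues as zeros.} For $\tau>0$ and $\lambda\in\CC$, put $\chi_{\tau,\lambda}(t)=\tau^{-1}\chi(t/\tau)\e^{-\lambda t}$. By Lemma \ref{mapping},
\[
\Delta_K(\lambda):=\det\big(1-A_K(\chi_{\tau,\lambda})\big)=\prod_\mu\big(1-\hat\chi(\tau(\lambda-\mu))\big),
\]
and the product converges locally uniformly. As $\re\mu\le0$, the zeros of $\Delta_K$ in $\{\re\lambda>-c_*/\tau\}$ are exactly the eigenvalues of $\gen$ in this half-plane, with their multiplicities.

\textbf{Step 2: convergence of the determinants.} The family $(\chi_{\tau,\lambda_K})$ is admissible for every bounded sequence $(\lambda_K)$. By Proposition \ref{local}, the entire functions $(z,\lambda)\mapsto\det(1-zA_{K,\Lambda}(\chi_{\tau,\lambda}))$ are thus locally bounded, uniformly in $K$. Their Taylor coefficients in $z$ are fixed polynomials in the traces of the powers, which converge by Propositions \ref{glue} and \ref{trace}. By Montel's theorem, these functions converge locally uniformly to an entire function $\Delta_\Lambda(z,\lambda)$. For small $z$,
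\begin{equation}\label{dyn}
\Delta_\Lambda(z,\lambda)=\exp\Big(-\sum_{p\ge1}\frac{z^p}p\int\chi_{\tau,0}^{*p}(t)\,\e^{-\lambda t}\dd\tm_\Lambda(t)\Big).
\end{equation}
Proposition \ref{glue} then shows that, locally uniformly,
\begin{equation}\label{conv}
\Delta_K(\lambda)\longrightarrow\prod_\Lambda\Delta_\Lambda(1,\lambda).
\end{equation}

\textbf{Step 3: zeros of the limit.} Taking $\lambda=0$ in \eqref{dyn} shows that $\int\chi_{\tau,0}^{*p}\dd\tm_\Lambda\le C^p$. Since $\chi^{*p}_{\tau,0}$ vanishes on $(0,p\tau)$, formula \eqref{dyn} holds at $z=1$ when $\re\lambda$ is large. In particular $\Delta_\Lambda(1,\cdot)$ is not identically zero, and for $\re\lambda$ large
\begin{equation}\label{logder}
\frac{\partial_\lambda\Delta_\Lambda(1,\lambda)}{\Delta_\Lambda(1,\lambda)}=\int\mathfrak u(t/\tau)\,\e^{-\lambda t}\dd\tm_\Lambda(t),\qquad\mathfrak u(t)=\sum_{p\ge1}\frac tp\,\chi^{*p}(t).
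\end{equation}
The function $\mathfrak u$ is non-negative and vanishes on $(0,1]$. Its Laplace transform is $-\hat\chi'/(1-\hat\chi)$, whose only pole in $\{\re s\ge-c_*\}$ is at $0$, with residue $1$. Moving the line of integration in the inversion formula gives $\mathfrak u(t)=1+\mathcal O(\e^{-c_*t})$.

We first use this with $\tau=1$. Together with \eqref{logder} and local finiteness, it shows that there is $\lambda_1\ge0$ such that $F_\Lambda(\lambda_1)<\infty$ for all $\Lambda$. Now let $\tau$ be arbitrary. The difference between \eqref{logder} and $F_\Lambda(\lambda)$ is
\[
\int\big(\mathfrak u(t/\tau)-\un_{\{t\ge1\}}\big)\e^{-\lambda t}\dd\tm_\Lambda(t),
\]
which is holomorphic in the half-plane $\Omega_\tau=\{\re\lambda>\lambda_1-c_*/\tau\}$. So $F_\Lambda$ extends meromorphically to $\Omega_\tau$. Its poles there are simple and located at the zeros of $\Delta_\Lambda(1,\cdot)$, and its residues are the orders of these zeros.

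The half-planes $\Omega_\tau$ exhaust $\CC$ as $\tau\to0$, which proves (i). Statement (ii) follows from Step 1, \eqref{conv} and Hurwitz's theorem, with $\tau$ so small that $\overline\Omega\subset\Omega_\tau$.

\textbf{Step 4: proof of (iii).} All the pieces are now equilibria. Suppose that, along a subsequence, $\gen$ has eigenvalues $\mu_K$ with $\re\mu_K\ge-a$ and $|\im\mu_K|\to\infty$. The family $\chi_K(t)=\e^{-\ii t\im\mu_K}\chi(t)$ is admissible, with $\tau=1$. By Propositions \ref{glue} and \ref{trace}, the traces of all the powers of $A_{K,\Lambda}(\chi_K)$ tend to $0$. As in Step 2, it follows that $\det(1-zA_K(\chi_K))\to1$ locally uniformly. But by Lemma \ref{mapping} this determinant vanishes at $z=1/\hat\chi(-\re\mu_K)$, which lies in $[1,\e^{2a}]$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{gap}}

By \ref{H1} and \ref{H3}, the state $0$ is absorbing. So $\ell^\infty$ is the direct sum of two invariant subspaces, the constants and $E_0=\{f:f(0)=0\}$. On $E_0$, $\gen$ is the killed generator. Its eigenvalues are those of $\gen$ with one copy of $0$ removed.

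By Proposition \ref{explicit}, $0$ appears twice in $\Res$, and the largest real part of the other elements is $-\min\{\rho^*,\rho^0\}$. By Theorem \ref{main}(ii) and (iii), for $K$ large the killed generator has a simple dominant eigenvalue $-\lambda_0(K)$, which is real and tends to $0$. Moreover, the largest real part $-g'_K$ of its other eigenvalues tends to $-\min\{\rho^*,\rho^0\}$. This gives the limit of the spectral gap $g_K'-\lambda_0(K)$.

Since $S_t$ is compact, $\e^{\lambda_0(K)t}S_t$ converges in norm on $E_0$, as $t\to\infty$, to a projection of rank one. Being a norm limit of non-negative kernels, this projection has the form $f\mapsto\nu_K(f)\,h_K$, where $\nu_K$ is a probability measure on $\Z_+^d\setminus\{0\}$. We have $\nu_KS_t=\e^{-\lambda_0(K)t}\nu_K$ on $E_0$, so $\nu_K$ is a qsd.

Up to the normalization of total variation, the supremum in the theorem is the norm on $E_0$ of $f\mapsto S_t\big(f-\nu_K(f)\un_{\{n\ne0\}}\big)$. This norm is within a factor $2$ of the norm of $S_t$ on the invariant subspace $\{f\in E_0:\nu_K(f)=0\}$. By Lemma \ref{mapping} and the spectral radius formula, $g_K$ exists and equals $g'_K$. \qed

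\appendix
\section{Resonances of equilibria and cycles: proof of Proposition \ref{explicit}}\label{app}

We first compute the weight $w$ at an equilibrium.

\begin{lemma}\label{lefschetz}
At an equilibrium $x_*$, the eigenvalues of $M^0=M^0(x_*)$ have negative real parts, and $w(t,x_*)=1/\det(1-\e^{tM^0})$ for $t>0$.
\end{lemma}

\begin{proof}
Write $\pi_t=\pi_t^{x_*}$, and let $\Phi_t(s)_j=\sum_l\pi_t(e_j,l)s^l$ be the generating function of the branching process. It solves $\partial_t\Phi_t=\mathcal U(\Phi_t)$, where
\[
\mathcal U_j(s)=d_j(1-s_j)+s_j\sum_{j'}b_{jj'}(s_{j'}-1).
\]
By the branching property, $\pi_t(k,k)$ is the coefficient of $s^k$ in $\Phi_t(s)^k$.

Let $\varrho_j=\e^{\varepsilon v_j(x_*)}$. By \ref{H5}, $\mathcal U_j(\varrho)<0$ for all $j$ when $\varepsilon$ is small. The generator of the branching process maps $k\mapsto\varrho^k$ to $\varrho^k\sum_jk_j\mathcal U_j(\varrho)/\varrho_j$, which is negative for $k\ne0$. Hence $\Phi_t(\varrho)_j<\varrho_j$ for $t>0$.

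Fix $t>0$. There is $r>1$ such that, for $|z|<r$, the map $z\Phi_t$ sends the polydisc $\{|s_j|<\varrho_j\}$ holomorphically into a compact subset of itself. Such a map has a unique fixed point $s(z)$, which attracts all orbits, and at which its derivative has spectral radius less than $1$ \cite[Lemma 1]{ruelle}. By the implicit function theorem, $s(z)$ is holomorphic. Good's form of the Lagrange inversion formula \cite{good} states that, as power series in $z$,
\[
\sum_kz^{|k|}\,[s^k]\Phi_t(s)^k=\frac1{\det\big(1-zD\Phi_t(s(z))\big)}.
\]
The right-hand side is holomorphic for $|z|<r$, so the identity holds at $z=1$.

Now $s(1)=\lim_{p\to\infty}\Phi_{pt}(0)$ is the vector $q$ of extinction probabilities. Therefore $\mathcal U(q)=0$ and $D\Phi_t(q)=\e^{tD\mathcal U(q)}$. It remains to observe that $D\mathcal U(q)$ is the matrix \eqref{M0}.
\end{proof}

For an equilibrium, the lemma shows that the density of $\tm_\Lambda$ is
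\[
\prod_{\re\mu_i<0}\frac1{1-\e^{t\mu_i}}\ \prod_{\re\mu_i>0}\frac{\e^{-t\mu_i}}{1-\e^{-t\mu_i}}=\sum_{k\in\Z_+^d}\e^{t\lambda_k},
\]
where $(\lambda_k)$ is the list in Proposition \ref{explicit}(i). Hence $F_\Lambda(\lambda)=\sum_k\e^{\lambda_k-\lambda}/(\lambda-\lambda_k)$, which proves (i).

For an attracting interior cycle, $w=1$, and the $p$th repetition of the orbit has weight
\[
T\prod_i(1-\e^{pT\mu_i})^{-1}=T\sum_k\e^{pT\,k\cdot\mu}.
\]
With $p_1=\lceil1/T\rceil$, we get
\[
F_\Lambda(\lambda)=\sum_{k\in\Z_+^{d-1}}\frac{T\,\e^{p_1T(k\cdot\mu-\lambda)}}{1-\e^{T(k\cdot\mu-\lambda)}} .
\]
The $k$th term has a pole with residue $1$ at each point of $k\cdot\mu+2\pi\ii\Z/T$, which proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{bt}
V. Baladi, M. Tsujii.
Dynamical determinants and spectrum for hyperbolic diffeomorphisms.
Contemp. Math. 469 (2008), 29--68.

\bibitem{ccmm}
J.-R. Chazottes, P. Collet, S. Mart\'inez, S. M\'el\'eard.
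Quasi-stationary distributions and resilience: what to get from a sample?
arXiv:1906.05635.

\bibitem{ccm19}
J.-R. Chazottes, P. Collet, S. M\'el\'eard.
On time scales and quasi-stationary distributions for multitype birth-and-death processes.
Ann. Inst. Henri Poincar\'e Probab. Stat. 55 (2019), 2249--2294.

\bibitem{ccm23}
J.-R. Chazottes, P. Collet, S. M\'el\'eard.
Large population limit of the spectrum of killed birth-and-death processes.
arXiv:2204.10748.

\bibitem{conley}
C. Conley.
\emph{Isolated invariant sets and the Morse index.}
CBMS Regional Conference Series 38, American Mathematical Society, 1978.

\bibitem{dr}
N. V. Dang, G. Rivi\`ere.
Pollicott--Ruelle spectrum and Witten Laplacians.
J. Eur. Math. Soc. 23 (2021), 1797--1857.

\bibitem{dn}
R. W. R. Darling, J. R. Norris.
Differential equation approximations for Markov chains.
Probab. Surv. 5 (2008), 37--79.

\bibitem{drouot}
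A. Drouot.
Stochastic stability of Pollicott--Ruelle resonances.
Comm. Math. Phys. 356 (2017), 357--396.

\bibitem{dg}
S. Dyatlov, C. Guillarmou.
Pollicott--Ruelle resonances for open systems.
Ann. Henri Poincar\'e 17 (2016), 3089--3146.

\bibitem{dz}
S. Dyatlov, M. Zworski.
Stochastic stability of Pollicott--Ruelle resonances.
Nonlinearity 28 (2015), 3511--3533.

\bibitem{fs}
F. Faure, J. Sj\"ostrand.
Upper bound on the density of Ruelle resonances for Anosov flows.
Comm. Math. Phys. 308 (2011), 325--364.

\bibitem{fh}
T. Fisher, B. Hasselblatt.
\emph{Hyperbolic flows.}
European Mathematical Society, 2019.

\bibitem{gaspard}
P. Gaspard.
Trace formula for noisy flows.
J. Stat. Phys. 106 (2002), 57--96.

\bibitem{good}
I. J. Good.
Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes.
Proc. Cambridge Philos. Soc. 56 (1960), 367--380.

\bibitem{guillemin}
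V. Guillemin.
Lectures on spectral theory of elliptic operators.
Duke Math. J. 44 (1977), 485--517.

\bibitem{ruelle}
D. Ruelle.
Zeta-functions for expanding maps and Anosov flows.
Invent. Math. 34 (1976), 231--242.

\bibitem{simon}
B. Simon.
\emph{Trace ideals and their applications.}
Second edition, American Mathematical Society, 2005.

\bibitem{zhou}
D. Zhou.
The principal spectral gap for birth--death processes with a strong Allee effect.
arXiv:2609.31808.

\end{thebibliography}
\end{document}
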